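\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\B}{\mathbb B}
\newcommand{\Hr}{\mathbb H}
\newcommand{\de}{\partial}
\newcommand{\oD}{\overline D}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Optimal regularity of the pluricomplex Poisson kernel]{Optimal regularity of the pluricomplex Poisson kernel of a strongly pseudoconvex domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the pluricomplex Poisson kernel of a bounded strongly pseudoconvex domain is of class $C^{1,\alpha}$ up to the boundary, away from its pole, for every $\alpha<1$ if the boundary is $C^2$, and of class $C^{1,1}$ if the boundary is $C^{2,\mathrm{Dini}}$. The Dini condition cannot be dropped, and the kernel of a real analytic domain need not be twice differentiable in the interior. We also show that the kernel is always the normal derivative of the pluricomplex Green function with respect to the pole, while the reproducing formula known for symmetric Green functions is false in general.
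\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the unit disc $\D$, the negative Poisson kernel $P_{\zeta_0}(\zeta)=-\frac{1-|\zeta|^2}{|\zeta_0-\zeta|^2}$ with pole $\zeta_0\in\de\D$ solves an extremal problem. If $v\le0$ is subharmonic in $\D$ and $a>0$, the Phragm\'en--Lindel\"of theorem (see \cite[Lemma 5.2]{BPT}) says that
\begin{equation}\label{PL}
\limsup_{t\to1}\,(1-t)v(t\zeta_0)\le-2a\quad\Longrightarrow\quad v\le aP_{\zeta_0}.
\end{equation}
A Riemann map carries this kernel to a Jordan domain, where its regularity is governed by the Kellogg--Warschawski theorem \cite[Chapter 3]{Po}. Away from the pole, it is $C^{1,\alpha}$ up to the boundary for all $\alpha<1$ when the boundary is $C^2$. It has bounded second derivatives when the boundary is $C^{2,\mathrm{Dini}}$, that is, when the Hessian of a defining function has a modulus of continuity $\mu$ with $\int_0^1\mu(t)\,dt/t<\infty$.

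In several variables, Bracci, Patrizio and Trapani \cite{BP,BPT} built a pluricomplex Poisson kernel on smooth strongly convex domains. For strongly linearly convex domains, Huang and Wang \cite{HW} obtained a continuous kernel when the boundary is $C^3$, and Wang \cite{W1} proved that it is $C^{m-3,\alpha-\eps}$ when the boundary is $C^{m,\alpha}$, $m\ge4$. Arosio, Bracci and Fiacchi \cite{ABF} obtained a continuous kernel on convex domains of finite type, including strongly convex domains with $C^2$ boundary. All these results rest on complex geodesics.

For a bounded strongly pseudoconvex domain $D\subset\C^n$, Bracci, Saracco and Trapani \cite{BST} defined the kernel as an envelope. Let $\nu_p$ be the outer unit normal at $p\in\de D$. Let $\Gamma_p$ be the set of smooth curves $\gamma:[0,1]\to D\cup\{p\}$ with $\gamma([0,1))\subset D$, $\gamma(1)=p$ and $\gamma'(1)\notin T_p\de D$. Let $\mathcal S_p$ be the family of negative plurisubharmonic (psh) functions $u$ in $D$ such that
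\begin{equation}\label{growth}
\limsup_{t\to1}\,(1-t)u(\gamma(t))\le-2\Re\frac1{\la\gamma'(1),\nu_p\ra}\qquad\text{for all }\gamma\in\Gamma_p.
\end{equation}
The \emph{pluricomplex Poisson kernel} is $\Omega_{D,p}:=\sup\{u:u\in\mathcal S_p\}$. For $C^\infty$ boundaries, the main theorem of \cite{BST} states that $\Omega_{D,p}$ belongs to $\mathcal S_p$, is maximal, is continuous on $\oD\setminus\{p\}$ with zero boundary values, and satisfies \eqref{growth} with a limit and with equality. Smoothness is obtained there only on an open set swept out by small discs through $p$, and the dependence on $p$ is shown to be upper semicontinuous \cite[Propositions 4.10 and 7.3]{BST}.

We show that the two regularity statements recalled above for planar domains hold in every dimension. Put
\[
\delta(z):=\operatorname{dist}(z,\de D),\qquad d_p(z):=|\la z-p,\nu_p\ra|+|z-p|^2 .
\]
H\"older classes on $\oD\setminus\{p\}$ are understood locally.

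\begin{theorem}\label{main}
Let $D\subset\C^n$ be a bounded strongly pseudoconvex domain with $C^2$ boundary and let $p\in\de D$. Then $\Omega_{D,p}$ is a maximal psh function in $\mathcal S_p$ which satisfies \eqref{growth} with a limit and with equality. Moreover, with a constant $C$ independent of $p$:
\begin{enumerate}
\item $C^{-1}\delta/d_p^2\le-\Omega_{D,p}\le C\delta/d_p^2$ and $|\nabla\Omega_{D,p}|\le Cd_p^{-2}$ in $D$;
\item $\Omega_{D,p}\in C^{1,\alpha}(\oD\setminus\{p\})$ for every $\alpha\in(0,1)$;
\item if $\de D$ is $C^{2,\mathrm{Dini}}$, then $\Omega_{D,p}\in C^{1,1}(\oD\setminus\{p\})$ and $|\nabla^2\Omega_{D,p}|\le Cd_p^{-3}$ almost everywhere;
\item $(p,z)\mapsto\Omega_{D,p}(z)$ is continuous on $\{(p,z)\in\de D\times\oD:z\ne p\}$, and it is locally Lipschitz there if $\de D$ is $C^{2,1}$.
\end{enumerate}
\end{theorem}

The regularity statements extend to domains in Stein manifolds (Remark \ref{stein}). The powers of $d_p$ are sharp in every domain, since $\Omega_{D,p}(p-t\nu_p)\sim-2/t$. Parts (2) and (3) are sharp as well:

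\begin{theorem}\label{sharp}
Let $n\ge2$.
\begin{enumerate}
\item There are a bounded strongly pseudoconvex domain $D\subset\C^n$ with real analytic boundary and $p\in\de D$ such that $\Omega_{D,p}$ is not twice differentiable at some point of $D$.
\item There are a bounded strongly pseudoconvex domain $D\subset\C^n$ with $C^2$ boundary and $p\in\de D$ such that $\Omega_{D,p}\notin C^{1,1}(\oD\setminus\{p\})$.
\end{enumerate}
\end{theorem}

The model for Theorem \ref{main}(3) is the $C^{1,1}$ regularity of the pluricomplex Green function, due to B\l ocki \cite{Bl1,Bl2} after work of Guan \cite{Gu}; in \cite{Bl2} the boundary is $C^{2,1}$. We use the idea, going back to Walsh \cite{Wa} and Bedford and Taylor \cite{BT}, of comparing an envelope with its holomorphic translates. As in B\l ocki's work, the translations must fix the pole. Here the pole lies on the boundary, and we adapt them to each scale around it. The other ingredient is a boundary estimate for maximal psh functions (Proposition \ref{local}). It starts from the barrier of Caffarelli, Kohn, Nirenberg and Spruck \cite{CKNS}, and then builds finer barriers out of the function itself. This is what allows $C^2$ and $C^{2,\mathrm{Dini}}$ boundaries, also for the Green function (Remark \ref{greenreg}). No complex geodesics are used. We work with the extremal property because the Monge--Amp\`ere problem solved by $\Omega_{D,p}$ has many other solutions, even in the ball \cite{W2}.

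Next, let $G_D(w,\cdot)$ be the pluricomplex Green function with pole $w$. It need not be symmetric \cite{BD}. Assuming that it is, and that $\de D$ is smooth, \cite[Proposition 8.3]{BST} gives
\begin{equation}\label{sym}
\Omega_{D,p}(z)=-\frac{\de G_D(z,\cdot)}{\de\nu_p}(p);
\end{equation}
see \cite{BPT,ABF} for convex domains. The hypothesis of symmetry can be removed, provided one differentiates with respect to the pole.

\begin{theorem}\label{green}
Let $D\subset\C^n$ be a bounded strongly pseudoconvex domain with $C^2$ boundary and let $p\in\de D$. Then
\[
\lim_{D\ni w\to p}\frac{G_D(w,z)}{\delta(w)}=\Omega_{D,p}(z),
\]
uniformly for $z$ in compact subsets of $\oD\setminus\{p\}$.
\end{theorem}

Finally, \eqref{sym} is used in \cite[Theorem 9.3]{BST} to prove a reproducing formula, whose validity without symmetry is left open there. For $f$ pluriharmonic in $D$ and continuous on $\oD$ it reads
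\begin{equation}\label{repr}
f(z)=\frac1{(2\pi)^n}\int_{\de D}f(q)\,|\Omega_{D,q}(z)|^n\,\omega_{\de D}(q),
\end{equation}
where $\omega_{\de D}$ is the positive volume form $(dd^cr)^{n-1}\wedge d^cr/|dr|^n$ and $r$ is a defining function. The answer is negative.

\begin{theorem}\label{norepr}
Let $n\ge2$ and $D=\{z\in\C^n:|z_1z_2|^2+\frac1{40}|z|^2<1\}$. Then, at $z=0$, formula \eqref{sym} fails for some $p\in\de D$, and \eqref{repr} fails for $f\equiv1$.
\end{theorem}

\section{The kernel and its size}

Let $D\subset\C^n$ be a bounded strongly pseudoconvex domain with $C^2$ boundary. Fix a defining function $r\in C^2(\C^n)$, strictly psh near $\de D$ and constant outside a compact set, and let
\[
\mu(t):=t+\sup_{|z-w|\le t}|\nabla^2r(z)-\nabla^2r(w)|.
\]
If $\de D$ is $C^{2,\mathrm{Dini}}$, respectively $C^{2,1}$, we choose $r$ so that $\int_0^1\mu(t)\,dt/t<\infty$, respectively $\mu(t)\le Ct$. The positive constants $c,C$ may change from line to line and do not depend on $p$. We write $\asymp$ for comparability up to such constants.

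In the general arguments we assume, after a rigid motion, that $p=0$ and $\nu_p=-e_1$. We write $z=(z_1,z')$, $\Omega=\Omega_{D,p}$ and $d(z)=d_p(z)=|z_1|+|z|^2$. Note that $\delta\asymp|r|\le Cd$ on $\oD$.

\subsection{Basic properties}
By Forn\ae ss' theorem \cite[Theorem 9]{Fo}, there are a holomorphic embedding $F$ of a neighborhood of $\oD$ in some $\C^N$ and a bounded strongly convex domain $D'$ with $C^2$ boundary such that $F(D)\subset D'$, $F(\de D)\subset\de D'$, and $F$ is transversal to $\de D'$. Let $\nu'$ be the outer normal of $D'$ at $F(p)$. A suitable positive multiple $h$ of $\la F(p)-F,\nu'\ra$ is holomorphic near $\oD$ and satisfies $h(z)=z_1+O(|z|^2)$ and $\Re h(z)\ge c|z|^2$ on $\oD$. Hence
\begin{equation}\label{h}
|h|\asymp d,\qquad \Re\frac1{h(z)}\ge c\,\frac{|z|^2}{d(z)^2}\qquad\text{on }\oD\setminus\{p\}.
\end{equation}
Fix $M$ such that $D$ contains a tangent ball of radius $1/(2M)$ at each boundary point. Put
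\[
B:=\{\Re z_1>M|z|^2\}\subset D,\qquad P_B(z):=-2\,\frac{\Re z_1-M|z|^2}{|z_1|^2}.
\]

We make two comments on \eqref{PL}. In a half-plane it says that a subharmonic $v\le0$ on $\{\Re\lambda>b\}$ with $\limsup_{x\to+\infty}v(x)/x\le-a$ satisfies $v\le-a(\Re\lambda-b)$. Also, it can be applied at several boundary points in turn, because $v-aP_{\zeta_0}$ is again nonpositive and subharmonic.

The next proposition follows \cite[Section 2]{BST}, where the boundary is smooth.

\begin{proposition}\label{basic}
\begin{enumerate}
\item A psh function $u\le0$ in $D$ belongs to $\mathcal S_p$ if and only if $u\le P_B$ in $B$.
\item $\Omega\in\mathcal S_p$ and $\Omega\ge-2\Re(1/h)$. In particular $\Omega$ satisfies \eqref{growth} with a limit and with equality.
\item Let $W\subset D$ be open and let $v\le0$ be psh in $W$, with $\limsup_{y\to z}v(y)\le\Omega(z)$ for all $z\in D\cap\de W$. Assume either that $p\notin\overline W$, or that every $\gamma\in\Gamma_p$ is eventually in $W$ and $v$ satisfies \eqref{growth}. Then $v\le\Omega$ in $W$. In particular $\Omega$ is maximal.
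\end{enumerate}
\end{proposition}

\begin{proof}
Every $\gamma\in\Gamma_p$ is eventually in $B$, and both $P_B$ and $-2\Re(1/h)$ satisfy \eqref{growth} with a limit and with equality. The ball $B$ is filled by the discs $\lambda\mapsto y/\lambda$, $\Re\lambda>M|y|^2$, where $y_1=1$. Applying \eqref{PL} on each of them gives (1). Since $P_B$ is continuous, (1) shows that the upper semicontinuous regularization of $\Omega$ is in $\mathcal S_p$, and (2) follows. For (3), the function equal to $\max\{v,\Omega\}$ in $W$ and to $\Omega$ elsewhere belongs to $\mathcal S_p$.
\end{proof}

\subsection{Rescaling}
For $s>0$ and $y\in\C^n$ let
\[
\|y\|_s:=\big(|y_1|^2/s^2+|y'|^2/s\big)^{1/2}.
\]
We only use bounded values of $s$, so that $\|y\|_s\le C|y|/s$. Fix a small $\kappa>0$. If $z\in\oD\setminus\{p\}$, $s=d(z)$ and $\|y\|_s\le\kappa$, then $|d(z+y)-s|\le C\kappa s$. Thus
\begin{equation}\label{doubling}
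d(z)/2\le d(z+y)\le2d(z)\qquad\text{if }\|y\|_{d(z)}\le\kappa .
\end{equation}
Let $\B$ be the unit ball of $\C^n$. For $q\in\de D\setminus\{p\}$ and $s=d(q)$ define
\begin{gather*}
\Lambda_q(\zeta):=q+\kappa(s\zeta_1,\sqrt s\,\zeta'),\qquad \rho_q:=\exp(r\circ\Lambda_q/s)-1,\\
V_q:=\{\zeta\in\B:\rho_q(\zeta)<0\},\qquad U_q:=s\,\Omega\circ\Lambda_q .
\end{gather*}

\begin{lemma}\label{rescale}
If $\kappa$ is small, there is $A\ge1$, independent of $p$ and $q$, such that $\rho=\rho_q$ satisfies on $\overline\B$
\begin{equation}\label{R}
\begin{gathered}
\rho(0)=0,\qquad A^{-1}\le|\nabla\rho|\le A,\qquad|\nabla^2\rho|\le A,\\
|\nabla^2\rho(\zeta)-\nabla^2\rho(\xi)|\le A\mu(|\zeta-\xi|),\qquad A\rho-|\zeta|^2\text{ is psh}.
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Let $g=r\circ\Lambda_q/s$. For $j\ge2$ we have $\de r/\de z_j(0)=0$, so $|\de r/\de z_j|\le C\sqrt s$ on $\Lambda_q(\B)$. Also $\Lambda_q$ is a contraction whose differential has norm at most $C\sqrt s$. This gives the upper bounds and the modulus of continuity for $g$, hence for $\rho_q$.

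If $s$ is bounded away from zero, the remaining claims are clear. If $s$ is small, then $|\de g/\de\zeta_1|\ge c$, and the Levi form of $g$ at a vector $\xi$ is at least $c|\xi'|^2$. So the Levi form of $e^g$ is at least $c(|\xi'|^2+|\de g(\xi)|^2)\ge c|\xi|^2$.
\end{proof}

\begin{proposition}\label{size}
We have $-\Omega\asymp\delta/d^2$ in $D$. Consequently, after enlarging $A$,
\begin{equation}\label{Urho}
A\rho_q\le U_q\le\rho_q/A\qquad\text{in }V_q .
\end{equation}
\end{proposition}

\begin{proof}
Let $z\in D$ and let $q$ be a nearest boundary point.

\emph{Lower bound for $\Omega$.} We have $\Omega\ge-C/d$ by \eqref{h} and Proposition \ref{basic}(2). So we may assume $\delta(z)\le c\,d(z)$ with $c$ small. Then $s=d(q)\asymp d(z)$. By \eqref{doubling}, $U_q\ge-C_0$ at the points of $\overline\B$ where $\rho_q<0$. The psh function $C_0(A\rho_q-|\zeta|^2)$ is at most $-C_0$ at those points with $|\zeta|=1$. By Proposition \ref{basic}(3), $U_q\ge C_0(A\rho_q-|\zeta|^2)\ge-C|\zeta|$ in $V_q$. Since $|\Lambda_q^{-1}(z)|\le C\delta(z)/s<1$, we get $\Omega(z)\ge-C\delta(z)/s^2$.

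\emph{Upper bound for $\Omega$.} Now let $s=d(z)$. We have $\Omega\le P_B\le-c$ on the ball concentric with $B$ of half its radius. Hopf's lemma gives $\Omega\le-c\delta$ in $D$, so we may assume that $s$ is small. We have $\delta(z)+|q_1|+|q|^2\le Cs$ and $-\nu_q=e_1+O(\sqrt s)$. Fix a large constant $K$. For small $s$, the disc $y(\lambda)=q-\lambda\nu_q$, $|\lambda-Ks|<Ks$, lies in $D$. For $|\lambda-Ks|\le Ks/2$,
\[
y_1=\lambda+O(s+Ks^{3/2}),\qquad |y|^2=O(s+K^2s^2).
\]
Hence $\Re y_1-M|y|^2\ge Ks/4$ and $|y_1|\le2Ks$, so that $\Omega(y)\le P_B(y)\le-1/(8Ks)$. The maximum principle on the annulus $Ks/2<|\lambda-Ks|<Ks$ gives
\[
\Omega(y(\lambda))\le-\frac1{8Ks\log2}\,\log\frac{Ks}{|\lambda-Ks|}.
\]
Taking $\lambda=\delta(z)$ we obtain $\Omega(z)\le-c\delta(z)/s^2$.

Finally, \eqref{Urho} follows from \eqref{doubling} and from $|\rho_q|\asymp\delta\circ\Lambda_q/d(q)$ on $V_q$.
\end{proof}

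From now on $\Omega$ is extended by zero to $\de D\setminus\{p\}$.

\section{Lipschitz continuity}

Given $z_0\in D$ and $y\in\C^n$, put $\sigma=d(z_0)$ and
\begin{equation}\label{X}
X(z):=\left(\frac{h(z)}{h(z)+\sigma}\cdot\frac{h(z_0)+\sigma}{h(z_0)}\right)^2y .
\end{equation}
This map is holomorphic near $\oD$, it vanishes to second order at $p$, and $X(z_0)=y$. If $\gamma\in\Gamma_p$, the curves $\gamma\pm X\circ\gamma$ have the same endpoint and final velocity as $\gamma$. So they are eventually in $D$, and the functions $z\mapsto\Omega(z\pm X(z))$ satisfy \eqref{growth}.

Let $z\in D$ and $s=d(z)$. Since $\Re h\ge0$, we have $|h(z)/(h(z)+\sigma)|\asymp s/(s+\sigma)$. Also $\|y\|_s\le\frac{s+\sigma}s\|y\|_\sigma$. Therefore, for $0\le\alpha\le1$,
\begin{equation}\label{Xest}
\|X(z)\|_s\le C\frac s{s+\sigma}\|y\|_\sigma,\qquad\frac{\|X(z)\|_s^{1+\alpha}}s\le C\,\frac{\|y\|_\sigma^{1+\alpha}}\sigma .
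\end{equation}

\begin{proposition}\label{lip}
If $z_0,z_0+y\in D$, $\sigma=d(z_0)$ and $\|y\|_\sigma\le c$, then
\[
|\Omega(z_0+y)-\Omega(z_0)|\le C\|y\|_\sigma/\sigma .
\]
In particular $|\nabla\Omega|\le Cd^{-2}$ almost everywhere, and the functions $U_q$ are uniformly Lipschitz on $\overline{V_q}$.
\end{proposition}

\begin{proof}
Let $W=\{z\in D:z+X(z)\in D\}$. If $z\in D\cap\de W$, then $q=z+X(z)\in\de D$. With $s=d(z)$, \eqref{Xest} shows that $\|z-q\|_s$ is small, so $d(q)\asymp s$ and $z\in\Lambda_q(V_q)$. By \eqref{Urho} and \eqref{Xest},
\[
-\Omega(z)\le C\|X(z)\|_s/s\le C_0\|y\|_\sigma/\sigma .
\]
So Proposition \ref{basic}(3) applies to $\Omega(z+X(z))-C_0\|y\|_\sigma/\sigma$. At $z_0$ it gives $\Omega(z_0+y)-\Omega(z_0)\le C_0\|y\|_\sigma/\sigma$. By \eqref{doubling} we may exchange the two points. Thus $U_q$ satisfies a uniform Lipschitz condition for pairs of nearby points. For the other pairs, use that $U_q$ is uniformly bounded.
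\end{proof}

\begin{proposition}\label{pole}
If $p,\tilde p\in\de D$, $z\in D$ and $\tau:=|p-\tilde p|\le c\,d_p(z)$, then
\[
|\Omega_{D,\tilde p}(z)-\Omega_{D,p}(z)|\le C\mu(\tau)/d_p(z)^2 .
\]
\end{proposition}

\begin{proof}
Choose a unitary map $T$ with $T\nu_p=\nu_{\tilde p}$ and $\|T-I\|\le C\tau$, and let $\Phi(y)=\tilde p+T(y-p)$. With $\lambda=|\nabla r(\tilde p)|/|\nabla r(p)|$, the function $r\circ\Phi-\lambda r$ vanishes at $p$ together with its gradient, and its Hessian is $O(\mu(\tau))$ on bounded sets. Let $W=D\cap\Phi^{-1}(D)$. For $y\in D\cap\de W$ we have $r(\Phi(y))=0$, hence $\delta(y)\le C\mu(\tau)|y-p|^2$. By Proposition \ref{size} and \eqref{h}, $\Omega_{D,p}(y)\ge-C\mu(\tau)\Re(1/h(y))$ at such points. Since $\Omega_{D,\tilde p}\circ\Phi$ satisfies \eqref{growth}, Proposition \ref{basic}(3) gives
\[
\Omega_{D,\tilde p}\circ\Phi\le\Omega_{D,p}+C\mu(\tau)\Re(1/h)\qquad\text{in }W.
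\]
Now $d_{\tilde p}(z)\asymp d_p(z)$ and $|\Phi(z)-z|\le C\tau$. If $z\in W$, Proposition \ref{lip} yields $\Omega_{D,\tilde p}(z)\le\Omega_{D,p}(z)+C\mu(\tau)/d_p(z)^2$. If $z\notin W$, then $\delta(z)\le C\tau$, and the same inequality follows from Proposition \ref{size}. We conclude by exchanging $p$ and $\tilde p$.
\end{proof}

\section{Maximal plurisubharmonic functions at a boundary point}

This section is purely local. Its constants depend only on $n,A,\mu$ and $\alpha$.

\begin{proposition}\label{local}
Let $\rho\in C^2(\overline\B)$ satisfy \eqref{R} and let $V=\{z\in\B:\rho(z)<0\}$. Let $u$ be $A$-Lipschitz on $\overline V$ and maximal psh in $V$, with $A\rho\le u\le\rho/A$. Assume either that $0<\alpha<1$, or that $\alpha=1$ and $\int_0^1\mu(t)\,dt/t<\infty$. Then there is $a\in(0,C]$ such that
\[
|u(z)-a\rho(z)|\le C|z|^{1+\alpha}\qquad\text{for all }z\in\overline V .
\]
\end{proposition}

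\begin{proof}
Enlarging $A$, we may assume that $\nu:=\nabla\rho(0)$ is a unit vector. Put
\[
\eta:=(1-\alpha)/2,\qquad\eps:=1/(2A^2),
\]
so that $b\rho-2\eps|z|^2$ is psh whenever $b\ge1/A$. Let $t_0$ be a small constant. For $0<t\le t_0$, let $z_t=-(t+O(t^2))\nu$ be the point of the inner normal at $0$ where $\rho=-t$, and let $a_t:=-u(z_t)/t\in[1/A,A]$. Let $N_t$ be the least number $N\ge1$ such that
\[
|u(z)-u(z_t)|\le Nt|z|\qquad\text{for all }z\in\overline V\text{ with }\rho(z)=-t .
\]
For such $z$ we have $|z|\ge t/A$ and $|u(z)-u(z_t)|\le At$, so $N_t\le A^2/t$. The main point is to improve this to $N_t\le Ct^{-\eta}$.

\medskip
\emph{Step 1: an estimate on slabs.} Let $0<s\le t_0$, $N\ge N_s$ and $S_s:=\{z\in V:\rho(z)>-s\}$. We claim that
\begin{equation}\label{slab}
(a_s+C_1N^2s)\rho-\eps|z|^2\le u\le(a_s-C_1N^2s)\rho+|z|^2\qquad\text{in }S_s .
\end{equation}

The function $\phi=(a_s+\frac{N^2s}{4\eps})\rho-\eps|z|^2$ is psh. Let us check that $\phi\le u$ on $\de S_s$. This is clear where $\rho=0$. Where $\rho=-s$, we have $u\ge-a_ss-Ns|z|\ge\phi$. Where $|z|=1$, we have $\phi\le-\eps\le-As\le u$. By maximality $\phi\le u$ in $S_s$.

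Next let $\psi=(a_s-\frac{N^2s}4)\rho-b\rho(\rho+s)+|z|^2$. Since $0\le\Delta\rho\le2nA$, in $S_s$ we have
\[
\Delta\psi\le2nA(A+bs)-2b/A^2+4n\le0,
\]
if $b$ is a large constant and $t_0\le1/b$. Where $\rho=-s$, we have $u\le-a_ss+Ns|z|\le\psi$. On the rest of $\de S_s$, $u\le0\le\psi$. As $u$ is subharmonic, $u\le\psi$ in $S_s$. Since $-b\rho(\rho+s)\le bs|\rho|$ and $N\ge1$, this proves \eqref{slab}.

\medskip
\emph{Step 2: barriers.} Fix $t\in(0,t_0]$ and put
\[
K=K(t):=\max\Big\{1,\ \sup_{t\le s\le t_0}s^\eta N_s\Big\}<\infty .
\]
Call a continuous function $\beta$ on $\overline V$ an \emph{$R$-barrier} if $u-\beta$ is psh in $V$ and $\beta\ge\eps\min\{|z|^2,R^2\}$. The function $|z|^2-A\rho$ is an $R$-barrier for every $R$, and its value at $z_t$ is at most $Ct$.

For $0<R\le t_0$, define $s\le R$ by $R=Ks^{1-\eta}$. We claim that there is an $R$-barrier $\beta$ with
\begin{equation}\label{barrier}
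\beta(z_t)\le C\,\frac{tR^2}{\max\{s,t\}} .
\end{equation}
If $s\le t$, take $\beta=R^2$. If $s>t$, then $N:=R/s=Ks^{-\eta}\ge N_s$. Put
\[
\chi:=u-\big(a_s+(C_1+1)N^2s\big)\rho+2\eps|z|^2 .
\]
Then $u-\chi$ is psh. By \eqref{slab}, $\chi\ge\eps|z|^2+N^2s|\rho|$ on $\overline{S_s}$. In particular $\chi\ge R^2$ where $\rho=-s$. Let $\beta=\min\{\chi,R^2\}$ on $\overline{S_s}$ and $\beta=R^2$ elsewhere. Then $u-\beta$ equals $\max\{u-\chi,u-R^2\}$ in $S_s$ and $u-R^2$ outside, so it is psh. Hence $\beta$ is an $R$-barrier. The upper bound in \eqref{slab} gives $\chi(z_t)\le CN^2st=CtR^2/s$, which is \eqref{barrier}.

Let $R_k=2^{-k}$, $k\ge0$, and let $k_0$ be a large integer, to be chosen, with $R_{k_0}\le t_0$. For $k<k_0$ put $\beta_k=|z|^2-A\rho$. For $k\ge k_0$ let $\beta_k$ be the $R_k$-barrier just constructed, and write $R_k=Ks_k^{1-\eta}$. By \eqref{barrier},
\[
\sum_{k\ge k_0}\frac{\mu(R_k)}{R_k}\beta_k(z_t)\le CtK\sum_{k\ge k_0}\mu(R_k)\frac{s_k^{1-\eta}}{\max\{s_k,t\}} .
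\]
If $\eta=0$, the last sum is at most $\sum_{k\ge k_0}\mu(R_k)$, the tail of a convergent series. If $\eta>0$, it is at most $C\mu(R_{k_0})t^{-\eta}$, because $(s_k)$ is a geometric sequence of ratio at most $1/2$. In both cases
\begin{equation}\label{sum}
\sum_{k\ge0}\frac{\mu(R_k)}{R_k}\beta_k(z_t)\le t\big(C(k_0)+e(k_0)Kt^{-\eta}\big),
\end{equation}
where $C(k_0)$ and $e(k_0)$ do not depend on $t$, $\rho$ or $u$, and $e(k_0)\to0$ as $k_0\to\infty$.

\medskip
\emph{Step 3: moving the base point.} Let $z\in\overline V$ with $\rho(z)=-t$. We show that
\begin{equation}\label{move}
|u(z)-u(z_t)|\le Ct|z|+C|z|\sum_{k\ge0}\frac{\mu(R_k)}{R_k}\beta_k(z_t),
\end{equation}
with $C$ independent of $k_0$. The left side is at most $At$, so we may assume that $|z|\le c_0$, where $c_0$ is a small constant.

Let $q$ be a point of $\{\rho=0\}$ nearest to $z$, and let $\tau=|q|\le2|z|$. If $\tau=0$ then $z=z_t$, so assume $\tau>0$. Put $\lambda=|\nabla\rho(q)|=1+O(\tau)$ and $\tilde\nu=\nabla\rho(q)/\lambda$. Choose a unitary map $T$ with $T\nu=\tilde\nu$ and $\|T-I\|\le C\tau$, and let $\Phi(y)=q+Ty$. Since $z=q-(t+O(t|z|))\tilde\nu$, we have $|\Phi(z_t)-z|\le Ct|z|$. It is therefore enough to estimate $u\circ\Phi-u$ at $z_t$. This point lies in
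\[
W:=\{y:|y|<1/2,\ \rho(y)<0,\ \rho(\Phi(y))<0\}.
\]

The function $E=\rho\circ\Phi-\lambda\rho$ satisfies $E(0)=0$ and $\nabla E(0)=0$. Hence
\[
\nabla E(y)=\nabla\rho(q+y)-\nabla\rho(q)-\nabla\rho(y)+\nabla\rho(0)+O(\tau|y|).
\]
Integrating $\nabla^2\rho$ in the direction of $y$, or in that of $q$, and using $\mu(x)\ge x$, we find
\[
|E(y)|\le C\,m(y),\qquad m(y):=|y|\min\{|y|\mu(\tau),\,\tau\mu(|y|)\}.
\]
It follows that $|u\circ\Phi-u|\le Cm$ on $\de W$. Indeed, where $\rho=0$ or $\rho\circ\Phi=0$, the left side is at most $C|E|$. Where $|y|=1/2$, it is at most $C\tau$ because $u$ is Lipschitz, while $m\ge\tau/4$.

For a constant $C_2$, put
\[
\theta_k:=C_2\tau\frac{\mu(R_k)}{R_k},\qquad\beta:=\sum_{R_k\ge\tau}\theta_k\beta_k,\qquad\theta:=\sum_{R_k\ge\tau}\theta_k .
\]
Given $y\in\overline W$, consider the smallest $R_k\ge\max\{\tau,|y|\}$. The corresponding term gives $\beta(y)\ge\frac12\eps C_2\,m(y)$. So we can fix $C_2$ such that
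\begin{equation}\label{bdry}
|u\circ\Phi-u|\le\beta\qquad\text{on }\de W .
\end{equation}
Splitting the sum at $R_k=\sqrt\tau$, we get $\theta\le2C_2(\mu(\sqrt\tau)+\mu(1)\sqrt\tau)$. Thus $\theta\le1$ if $c_0$ is small.

The function $v:=\theta u-\beta=\sum\theta_k(u-\beta_k)$ is psh, and \eqref{bdry} says that on $\de W$
\[
u\circ\Phi+v\le(1+\theta)u,\qquad(1-\theta)u+v\le u\circ\Phi .
\]
In each inequality the left side is psh and the right side is maximal. Hence both hold in $W$, that is, $|u\circ\Phi-u|\le\beta$ in $W$. Evaluating at $z_t$ proves \eqref{move}.

\medskip
\emph{Step 4: conclusion.} By \eqref{sum} and \eqref{move}, we can fix $k_0$ so that $t^\eta N_t\le C+\frac12K(t)$ for all $t\in(0,t_0]$. Since $K$ is nonincreasing, $K(t)\le C+\frac12K(t)$. As $K(t)$ is finite, $K(t)\le2C$. Thus $N_t\le Ct^{-\eta}$.

Evaluating \eqref{slab} at $z_t$, with $t<s$ and $N=N_s$, gives $|a_t-a_s|\le CN_s^2s\le Cs^\alpha$. So $a=\lim_{t\to0}a_t$ exists and $|a-a_s|\le Cs^\alpha$. Let $z\in\overline V$ and $s=-\rho(z)\le A|z|$. If $0<s\le t_0$, then
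\[
|u(z)-a\rho(z)|\le N_ss|z|+|a_s-a|s\le C|z|^{1+\alpha}.
\]
The cases $s=0$ and $s>t_0$ are trivial.
\end{proof}

\section{Regularity of the gradient}

Throughout this section $0<\alpha<1$, or $\alpha=1$ and $\de D$ is $C^{2,\mathrm{Dini}}$. Constants may depend on $\alpha$. By Lemma \ref{rescale}, \eqref{Urho} and Proposition \ref{lip}, Proposition \ref{local} applies to $U_q$ with uniform constants. Hence for each $q\in\de D\setminus\{p\}$ there is a real affine function $L_q$ such that, with $s=d(q)$,
\begin{equation}\label{taylor}
|\Omega(z)-L_q(z)|\le C\,\frac{\|z-q\|_s^{1+\alpha}}s\qquad\text{if }z\in\oD,\ \|z-q\|_s<\kappa .
\end{equation}

\begin{proposition}\label{second}
If $z_0,z_0\pm y\in D$, $\sigma=d(z_0)$ and $\|y\|_\sigma\le c$, then
\[
\Omega(z_0+y)+\Omega(z_0-y)-2\Omega(z_0)\le C\|y\|_\sigma^{1+\alpha}/\sigma .
\]
\end{proposition}

\begin{proof}
Let $X$ be given by \eqref{X} and let $W=\{z\in D:z\pm X(z)\in D\}$. The function
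\[
v(z):=\tfrac12\big(\Omega(z+X(z))+\Omega(z-X(z))\big)
\]
is negative and psh in $W$, and it satisfies \eqref{growth}. Let $z\in D\cap\de W$ and $s=d(z)$. The points $z\pm X(z)$ lie in $\oD$, and one of them is a point $q\in\de D$, with $d(q)\asymp s$. We apply \eqref{taylor} at the three points $z$ and $z\pm X(z)$. The affine parts cancel, and \eqref{Xest} gives
\[
v(z)-\Omega(z)\le C\|X(z)\|_s^{1+\alpha}/s\le C_0\|y\|_\sigma^{1+\alpha}/\sigma .
\]
By Proposition \ref{basic}(3), $v-C_0\|y\|_\sigma^{1+\alpha}/\sigma\le\Omega$ in $W$. Now evaluate at $z_0$.
\end{proof}

For subharmonic functions a one-sided bound of this kind is enough, by the following standard fact.

\begin{lemma}\label{onesided}
Let $f$ be continuous and subharmonic in $\B$, with $|f|\le1$ and $f(x+y)+f(x-y)-2f(x)\le|y|^{1+\alpha}$ whenever $x\pm y\in\B$. Then $\|f\|_{C^{1,\alpha}(\frac12\B)}\le C$.
\end{lemma}

\begin{proof}
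If $\alpha=1$, the distributional Hessian of $f$ is bounded above and has nonnegative trace, so it is bounded. Let $\alpha<1$ and let $\phi_t$ be a radial mollifier at scale $t\le1/8$. The hypotheses give $0\le f*\phi_t-f\le Ct^{1+\alpha}$ in $\frac34\B$. With $f_t=f*\phi_t*\phi_t$, the function
\[
f_t-f_{t/2}=(f*\phi_t-f*\phi_{t/2})*(\phi_t+\phi_{t/2})
\]
has derivatives of order $k$ bounded by $Ct^{1+\alpha-k}$ in $\frac12\B$, for $k=1,2$. Summing over dyadic $t$ shows that $f$ is $C^1$ with bounded gradient. To estimate $\nabla f(x)-\nabla f(x')$, use $k=1$ for $t\le|x-x'|$ and $k=2$ for the other terms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $z\in D$ and $H=d(z)^{-2-\alpha}$. On the ball $B(z,c\delta(z))$ there is an affine function $L$ with $|\Omega-L|\le CH\delta(z)^{1+\alpha}$. Indeed, if $\delta(z)/d(z)$ is small we take $L=L_q$, with $q$ a nearest boundary point, and use \eqref{taylor}. Otherwise we take $L=0$. By Proposition \ref{second}, the second differences of $\Omega$ with step $y$ in this ball are at most $CH|y|^{1+\alpha}$. Lemma \ref{onesided}, after rescaling, gives
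\begin{equation}\label{holder}
|\nabla\Omega(x)-\nabla\Omega(z)|\le C\,\frac{|x-z|^\alpha}{d(z)^{2+\alpha}}
\end{equation}
for $|x-z|\le c\delta(z)$.

Now let $x\in D$ with $c\delta(z)<\ell:=|x-z|\le c'd(z)$, where $c'$ is small. Move $x$ and $z$ by a large fixed multiple of $\ell$ along the inner normal at the boundary point nearest to $z$. The estimate just proved applies to the two new points. It also applies along each of the two segments, if we cut them into pieces whose lengths decrease geometrically towards $x$ and $z$. Summing, \eqref{holder} holds for all $x,z\in D$ with $|x-z|\le c'd(z)$. This proves (2) and (3). The other assertions are contained in Propositions \ref{basic}, \ref{size}, \ref{lip} and \ref{pole}.
\end{proof}

\begin{remark}\label{stein}
Let $D$ be a relatively compact strongly pseudoconvex domain in a Stein manifold $Y$, with a defining function $r$ that is strictly psh near $\oD$. As in \cite{BST}, the kernel is defined by \eqref{growth} with $\la\cdot,\nu_p\ra$ replaced by a positive multiple of $\de r_p$. Embed $Y$ in $\C^N$ and let $\pi$ be a holomorphic retraction of a neighborhood of $Y$ onto $Y$. For large $K$, the inequality
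\[
r(\pi(z))+K|z-\pi(z)|^2<0
\]
defines near $\oD$ a strongly pseudoconvex domain $\tilde D\subset\C^N$, as regular as $D$, with $\tilde D\cap Y=\pi(\tilde D)=D$. With the normalization induced from $\C^N$, the maps $u\mapsto u|_D$ and $u\mapsto u\circ\pi$ send the two families $\mathcal S_p$ into each other. Hence $\Omega_{D,p}=\Omega_{\tilde D,p}|_D$, and the regularity statements of Theorem \ref{main} hold for $D$.
\end{remark}

\begin{remark}\label{greenreg}
The same proof gives $G_D(w,\cdot)\in C^{1,\alpha}(\oD\setminus\{w\})$ for each $w\in D$, under the assumptions of this section. Indeed, $-G_D(w,\cdot)\asymp\delta$ near $\de D$, and Proposition \ref{local} is needed only at a fixed scale. In Propositions \ref{lip} and \ref{second} one takes
\[
X(z)=\frac{\la z-w,z_0-w\ra}{|z_0-w|^2}\,y,
\]
for which the maps $z\pm X(z)$ fix $w$ and preserve the logarithmic pole.
\end{remark}

\section{Optimality}

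The domain in our first example is a quotient of the ball, of the kind studied by Burns and Shnider \cite{BS}. The kernel lifts to a function with many poles, and regularity is lost where two of them begin to interact. This mechanism appears in Coman's computation of the Green function of the ball with two poles \cite{Co}, and in the work of Ross and Witt Nystr\"om on the Hele-Shaw flow \cite{RW}.

\begin{proof}[Proof of Theorem \ref{sharp}(1)]
Let
\[
D=\{(x,y)\in\C\times\C^{n-1}:|\log|x||<\pi/2,\ |y|^2<\cos\log|x|\}
\]
and $p=(e^{-\pi/2},0)$. Let $\Hr=\{\Re w>0\}$ and let $\mathcal H=\{(w,z)\in\C\times\C^{n-1}:\Re w>|z|^2\}$ be the Siegel domain. The map $(w,z)\mapsto(e^{i\log w},z/\sqrt w)$ is a covering $\mathcal H\to D$, with deck group generated by $(w,z)\mapsto(e^{2\pi}w,e^\pi z)$. It is locally biholomorphic near $\de\mathcal H\setminus\{0\}$, which it maps onto $\de D$. So $\de D$ is real analytic and strongly pseudoconvex. The preimages of $p$ are the points $(ie^{2\pi k},0)$, $k\in\mathbb Z$.

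Let $H_k\subset\Hr$ be the open disc of radius $e^{2\pi k}\sinh\pi$ tangent to $\de\Hr$ at $ie^{2\pi k}$. Two such discs, tangent at $ib$ and $ib'$ and with radii $R$ and $R'$, are disjoint exactly when $(b-b')^2\ge4RR'$. Hence the $H_k$ are pairwise disjoint, and $H_0$ is tangent to $H_1$.

Each automorphism $\varphi$ of $\Hr$ lifts to the automorphism $(\varphi(w),\sqrt{\varphi'(w)}\,z)$ of $\mathcal H$. This lift preserves $|z|^2/\Re w$ and multiplies
\[
u_0(w,z):=|z|^2-\Re w
\]
by $|\varphi'(w)|$. After such a change of coordinates we may assume that $H_0=\{\Re w>1\}$ and $H_1=\{\Re(1/w)>1\}$. Let $\Pi:\mathcal H\to D$ be the covering in the new coordinates, and let $\mathcal G$ be its deck group, which also acts on $\Hr$. The element of $\mathcal G$ sending $H_1$ to $H_0$ acts by $w\mapsto1/w+ib_0$ with $b_0$ real, so it transforms $u_0$ into $u_0/|w|^2$.

In the coordinates $(1/w,z/w)$, the map $\Pi$ extends biholomorphically across the origin, which it sends to $p$. To first order, $\la p-\Pi,\nu_p\ra=2/(aw)$ for some $a>0$. Put $u=a^{-1}\Omega_{D,p}\circ\Pi$. By \eqref{PL} on the half-planes $z=\mathrm{const}$, and by $\mathcal G$-invariance,
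\begin{equation}\label{twopoles}
u\le u_0,\qquad u\le u_0/|w|^2 .
\end{equation}
Conversely, let $\Psi$ be a $\mathcal G$-invariant negative psh function with $\Psi\le u_0$ for large $\Re w$. Then $a\Psi$ descends to an element of $\mathcal S_p$, so $\Psi\le u$.

We claim that $u=u_0$ for $|z|\ge1$. For $t>1$, let $\chi_t(x)=0$ if $0<x\le t$ and $\chi_t(x)=t\log(x/t)-x+t$ if $x\ge t$. Then $\chi_t\le0$ and $\chi_t(x)-t\log x$ is convex. Consider the invariant negative function
\[
\Psi_t(w,z):=t\log\frac{|z|^2}{\Re w}+\sum_{g\in\mathcal G}\chi_t(\Re g(w)).
\]
Since the $H_k$ are disjoint and $t>1$, near any point at most one term of the sum is nonzero. So $\Psi_t$ is psh. For $\Re w>t$,
\[
\Psi_t=t\log(|z|^2/t)+t-\Re w\le u_0,
\]
with equality if $|z|^2=t$. Thus $\Psi_t\le u\le u_0$, and $u=u_0$ where $|z|^2=t$. The claim follows by continuity.

Next fix a unit vector $e\in\C^{n-1}$ and $b>0$, and let
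\[
f(\lambda)=\Big(b\lambda+\frac\lambda{1+\lambda},\ \frac\lambda{1+\lambda}\,e\Big),\qquad\lambda\in\Hr .
\]
Then $u_0\circ f=-b\Re\lambda-\Re\lambda/|1+\lambda|^2<0$, so $f$ maps into $\mathcal H$. By \eqref{twopoles}, $u(f(\lambda))\le-b\Re\lambda$, and $\limsup_{\lambda\to0^+}\lambda u(f(\lambda))\le-1/(1+b)$. Using \eqref{PL} at $0$ as well, we get
\[
u(f(\lambda))\le-b\Re\lambda-\frac1{1+b}\Re\frac1\lambda .
\]
Take $\lambda=1/b$ and write $\tau=b/(1+b)$. Together with the claim, this gives
\[
u\big(2-\tau,(1-\tau)e\big)\ \begin{cases}\le-1-\tau&\text{for }0<\tau<1,\\=-1-\tau+\tau^2&\text{for small }\tau\le0.\end{cases}
\]
This function of $\tau$ has no second order Taylor expansion at $0$. Hence $\Omega_{D,p}$ is not twice differentiable at $\Pi(2,e)\in D$.
\end{proof}

The second example comes from a classical phenomenon in one variable.

\begin{proof}[Proof of Theorem \ref{sharp}(2)]
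Let $g(\zeta)=\log\log\frac{e^3}{1-\zeta}$ and define $f$ on $\D$ by $f''/f'=i\eps g$, $f(0)=0$, $f'(0)=1$. For small $\eps>0$, $f'$ is continuous on $\overline\D$ and close to $1$, so $f$ is injective on $\overline\D$. On the unit circle, $\Re(\zeta f''/f')=-\eps\Im(\zeta g)$ tends to $0$ as $\zeta\to1$. Hence the boundary of $\Delta=f(\D)$ has continuous curvature and is $C^2$. Let $x_0=f(-1)$. The kernel $\Omega_{\Delta,x_0}$ is a positive multiple of $P_{-1}\circ f^{-1}$. Its second derivatives are unbounded near $f(1)$, because $f''$ is unbounded near $1$.

Let $r$ be a $C^2$ defining function of $\Delta$, strictly subharmonic near $\overline\Delta$. Put $D=\{(x,y)\in\C\times\C^{n-1}:r(x)+|y|^2<0\}$ and $p=(x_0,0)$. As in Remark \ref{stein}, $\Omega_{D,p}(x,0)=\Omega_{\Delta,x_0}(x)$, and the assertion follows.
\end{proof}

\section{The kernel as a limit of Green functions}

Recall that $G_D(w,\cdot)$ is the supremum of the negative psh functions in $D$ which are at most $\log|z-w|+O(1)$ near $w$. It vanishes on $\de D$. For the Siegel domain $\{\varrho(Z):=\Re Z_0-|Z'|^2>0\}\subset\C\times\C^n$, the formula for the ball (see \cite{Kl}) becomes
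\begin{equation}\label{siegel}
G(W,Z)=\frac12\log\left(1-\frac{4\varrho(Z)\varrho(W)}{|Z_0+\overline{W_0}-2\la Z',W'\ra|^2}\right).
\end{equation}

\begin{proof}[Proof of Theorem \ref{green}]
For $w$ near $p=0$, let $q=q(w)$ be the nearest boundary point. Fix a compact set $Q\subset\oD\setminus\{p\}$.

\emph{Upper bound.} Let $B_q\subset D$ be the ball of radius $1/(2M)$ tangent at $q$. Then $G_D\le G_{B_q}$ in $B_q$. By the formula for the ball, $G_{B_q}(w,\cdot)/\delta(w)\to P_B$ locally uniformly in $B$ as $w\to p$. Let $w_j\to p$. By Proposition \ref{basic}(1), the upper semicontinuous regularization of $\limsup_jG_D(w_j,\cdot)/\delta(w_j)$ is either identically $-\infty$ or in $\mathcal S_p$. So it is at most $\Omega$. Since $\Omega$ is continuous, Hartogs' lemma gives $G_D(w,\cdot)/\delta(w)\le\Omega+o(1)$ uniformly on compact subsets of $D$. The same holds on $Q$, because $G_D\le0$ and $\Omega$ vanishes on $Q\cap\de D$.

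\emph{Lower bound.} Taylor's formula gives, uniformly in $q\in\de D$,
\[
r(z)/|\nabla r(q)|=-\Re\ell_q(z)+\mathcal L_q(z-q)+o(|z-q|^2).
\]
Here $\ell_q(z)=\la q-z,\nu_q\ra+O(|z-q|^2)$ is a holomorphic quadratic polynomial, $\mathcal L_q$ is a positive definite Hermitian form, and both depend continuously on $q$. Fix $\eps\in(0,1)$. Choose $\eta>0$ so that $Q\cap\overline{B(p,\eta)}=\emptyset$ and
\[
\varrho_q(z):=\Re\ell_q(z)-(1-\eps)\mathcal L_q(z-q)\ge\tfrac\eps2\mathcal L_q(z-q)
\]
for $z\in\oD$, $|z-q|\le2\eta$. Write $(1-\eps)\mathcal L_q(y)=|A_qy|^2$ with $A_q$ linear. For $w$ near $p$, the map $F_q(z)=(\ell_q(z),A_q(z-q))$ sends $D\cap B(p,\eta)$ into the Siegel domain. So $g_w:=G(F_q(w),F_q(\cdot))$ is negative and psh in $D\cap B(p,\eta)$, with a logarithmic pole at $w$. Since $\varrho_q(w)=\delta(w)+O(\delta(w)^2)$, \eqref{siegel} shows that
\begin{equation}\label{conv}
g_w/\delta(w)\longrightarrow\psi:=-2\varrho_p/|\ell_p|^2\qquad\text{as }w\to p,
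\end{equation}
uniformly on compact subsets of $(\oD\cap\overline{B(p,\eta)})\setminus\{p\}$.

We now compare $\Omega$ with $\psi$ near $p$. Use the local coordinates $x=(\ell_p(z),z')=z+O(|z|^2)$. For large $K$, the ellipsoid
\[
\Re x_1>(1+\eps/2)\mathcal L_p(x)+K|x_1|^2
\]
is small and is contained in $D$. Applying \eqref{PL} on the complex lines through $x=0$ gives, in the ellipsoid,
\[
\Omega\le-2\,\frac{\Re x_1-(1+\eps/2)\mathcal L_p(x)}{|x_1|^2}+2K .
\]
Outside the ellipsoid the right side is nonnegative, so this holds at all points of $D$ near $p$. At such points $|\ell_p|\asymp d$. By \eqref{h}, close to $p$ we obtain
\[
\Omega\le\psi+4\eps\frac{\mathcal L_p(z)}{|\ell_p|^2}+2K\le\psi+C_0\eps\Re\frac1h+2K,
\]
with $C_0$ independent of $\eps$. Therefore the negative psh function
\[
u_\eps:=\Omega-C_0\eps\Re(1/h)-\eps\Re(h^{-1/2})
\]
satisfies $u_\eps-\psi\to-\infty$ at $p$.

Choose $b>0$ so that $\psi-b<u_\eps-1$ on $D\cap\de B(p,\eta)$. Then choose $\eta'<\eta$ so that $\psi-b>u_\eps+1$ on $D\cap\de B(p,\eta')$. By \eqref{conv}, for $w$ close to $p$ the function
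\[
v:=\begin{cases}g_w/\delta(w)-b&\text{if }|z|\le\eta',\\ \max\{g_w/\delta(w)-b,\ u_\eps\}&\text{if }\eta'<|z|<\eta,\\ u_\eps&\text{if }|z|\ge\eta\end{cases}
\]
is negative and psh in $D$, and $\delta(w)v$ has a logarithmic pole at $w$. Hence $G_D(w,\cdot)/\delta(w)\ge u_\eps$ on $Q$. Since $u_\eps\to\Omega$ uniformly on $Q$ as $\eps\to0$, the proof is complete.
\end{proof}

\section{Failure of the reproducing formula}

Let $f$ be holomorphic near $\overline\D$ with $f(\D)\subset D$. Suppose that $f(\zeta_j)=p$ at finitely many distinct points $\zeta_j\in\de\D$, and that $m_j:=\la\zeta_jf'(\zeta_j),\nu_p\ra>0$. Applying \eqref{PL} at each $\zeta_j$ gives
\begin{equation}\label{discs}
-\Omega_{D,p}(f(0))\ge\sum_j\frac1{m_j}.
\end{equation}
The counterexample comes from a disc which passes through $p$ twice.

\begin{proof}[Proof of Theorem \ref{norepr}]
The domain $D$ is balanced and strongly pseudoconvex, with real analytic boundary. So $G_D(0,\cdot)$ is the logarithm of its Minkowski function (see \cite{Kl}). For $q\in\de D$ the number $\la q,\nu_q\ra$ is positive, and Euler's identity gives
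\[
\frac{\de G_D(0,\cdot)}{\de\nu_q}(q)=\frac1{\la q,\nu_q\ra}.
\]
Demailly's Poisson measure at $0$ has total mass $(2\pi)^n$ \cite[Th\'eor\`eme 5.1]{De}, and its density with respect to $\omega_{\de D}$ is the $n$-th power of this normal derivative \cite[Lemma 9.2]{BST}. Thus
\begin{equation}\label{mass}
\int_{\de D}\la q,\nu_q\ra^{-n}\,\omega_{\de D}(q)=(2\pi)^n .
\end{equation}
Applying \eqref{discs} to $\zeta\mapsto\zeta q$, we get
\begin{equation}\label{linear}
|\Omega_{D,q}(0)|\ge1/\la q,\nu_q\ra\qquad\text{for all }q\in\de D .
\end{equation}

Let $a>0$ solve $a^4+a^2/20=1$; note that $a^2>9/10$. Let $p=(a,a,0,\dots,0)\in\de D$, so that $\nu_p=p/|p|$. Put
\begin{gather*}
k(\zeta)=\frac{3+\zeta^2}4,\qquad g(\zeta)=\frac{i\pi}2(1-\zeta),\\
f(\zeta)=a\zeta k(\zeta)\big(e^{g(\zeta)},e^{-g(\zeta)},0,\dots,0\big).
\end{gather*}
Then $f(0)=0$ and $f(1)=f(-1)=p$. For $|\zeta|=1$ and $y=\Im\zeta$, we have $|k|^2=1-\frac34y^2$ and $2\Re g=\pi y$. Also $\cosh\pi y\le1+(\cosh\pi-1)y^2\le1+11y^2$. Hence, on the unit circle,
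\[
|f_1f_2|^2+\frac{|f|^2}{40}\le a^4\Big(1-\frac34y^2\Big)+\frac{a^2}{20}(1+11y^2)\le1,
\]
because $a^2>11/15$. By the maximum principle, $f(\D)\subset D$. At $\zeta=\pm1$ the terms containing $g'$ cancel, and
\[
\la\zeta f'(\zeta),\nu_p\ra=|p|\Big(1+\frac{\zeta k'(\zeta)}{k(\zeta)}\Big)=\frac32|p| .
\]
By \eqref{discs},
\[
|\Omega_{D,p}(0)|\ge\frac4{3|p|}>\frac1{|p|}=\frac{\de G_D(0,\cdot)}{\de\nu_p}(p),
\]
so \eqref{sym} fails. By Theorem \ref{main}(4), the inequality \eqref{linear} is strict for all $q$ near $p$. Together with \eqref{mass} this yields
\[
\int_{\de D}|\Omega_{D,q}(0)|^n\,\omega_{\de D}(q)>(2\pi)^n,
\]
so \eqref{repr} fails for the constant function $1$.
\end{proof}

Two questions remain open. We do not know whether the dependence on the pole in Theorem \ref{main}(4) is optimal, nor whether the validity of \eqref{sym} for all $p$ and $z$ forces $G_D$ to be symmetric.

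\end{document}
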